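\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{A short proof of the minimax rate for community detection\\ in dense bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to distinguish an $n_1\times n_2$ bipartite Erd\H{o}s--R\'enyi graph with edge probability $p_0$ from a graph in which an unknown $k_1\times k_2$ block has edge probabilities at least $p_0+\delta$. Chhor and Knight determined the smallest detectable $\delta$ up to constants, for all $n_1,n_2,k_1,k_2$, under a density assumption. We give a short and elementary proof of this result in the same generality. The lower bound follows from one tail estimate for the overlap of two random blocks, which a concavity argument reduces to two endpoint checks. The upper bound follows by counting edges or counting vertices of large degree. The same argument gives the rate for Gaussian submatrix detection.
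\end{abstract}

\section{Introduction}

A community planted in a bipartite graph can reveal itself in several ways. It may raise the number of edges, raise the degrees on one side, or become visible only after a search over sets of vertices. Which effect appears first depends on four sizes: the two sides of the graph and the two sides of the community. When these are unrelated, the detection boundary has many regimes.

Chhor and Knight \cite{CK} found one formula that covers all of them. Their proof treats the regimes separately and then compares the resulting rates. We show that this separation is unnecessary, because their formula is, up to constants, the minimum of one unimodal function over an interval.

Section~\ref{sec:problem} sets up the problem and Section~\ref{sec:results} states the results. Section~\ref{sec:discussion} compares the argument with earlier ones, and Section~\ref{sec:conclusion} records its limits. Appendices~\ref{app:lb} and~\ref{app:ub} contain the complete proofs of the two main theorems. Appendix~\ref{app:extra} proves the complementary statements.

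\subsection{Prior work}

The minimax theory of this problem begins with Butucea and Ingster \cite{BI} for Gaussian matrices and with Arias-Castro and Verzelen \cite{AV,VA} for graphs. Rotenberg, Huleihel and Shayevitz \cite{RHS} treat a bipartite community in a non-bipartite graph. Among recent works, \cite{GM} obtains sharp risk asymptotics for Gaussian submatrices, and \cite{CPR} transfers second moment bounds between noise models.

The rate proved here and the density assumption are due to Chhor and Knight \cite{CK}; we refer throughout to the arXiv version of May 2025. The closest later work is their Gaussian companion paper \cite{KC}, whose lower bound also rests on an analysis of the second moment across all regimes. We know of no other proof for arbitrary sizes.

Several of our ingredients are borrowed. The reduction of the lower bound to an overlap calculation is classical \cite{Baraud,ABDL}, as is our bound on the hypergeometric generating function \cite{Hoeffding,Chvatal}. Counting exceedances is the single-threshold form of higher criticism \cite{DJ}, which was applied to vertex degrees in \cite{MMS}. The idea of scanning over one side while thresholding degrees on the other comes from \cite{CK}.

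\subsection{Our contributions}

\begin{enumerate}
\item We prove the lower bound of \cite{CK}, with an explicit constant, from a single tail inequality (Proposition~\ref{prop:tail}). The new step is a concavity argument that replaces the analysis of regimes.
\item We prove the matching upper bound under the assumption of \cite{CK}, using a simpler test. Its analysis needs only the inequalities of Chernoff and Chebyshev.
\item The upper bound in \cite{CK} is stated for a specific test, and in that literal form it fails in a corner case (Proposition~\ref{prop:corner}). We show that the statistics of \cite{CK} do attain the rate once the rule for choosing among them is changed (Proposition~\ref{prop:trunc}).
\end{enumerate}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, and $\cP_k(n)$ for the family of its $k$-element subsets. The symbol $\wedge$ denotes a minimum. Constants, including those implicit in $\lesssim$ and $\asymp$, depend only on the risk level $\eta$ and on the constant $C_\eta$ of Assumption~\ref{as:dense}. We often use that $\log(1+u)\ge u/2$ for $0\le u\le1$.

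\section{Problem statement}\label{sec:problem}

Fix integers $1\le k_i\le n_i$ for $i=1,2$, and numbers $p_0,\eta\in(0,1)$. The data are an $n_1\times n_2$ adjacency matrix with independent entries $A_{ij}\sim\mathrm{Bernoulli}(P_{ij})$. Under the null law $\PP_0$, every $P_{ij}$ equals $p_0$. The alternative $\Theta(\delta)$ consists of the matrices $P\in[0,1]^{n_1\times n_2}$ for which there are $K_1\in\cP_{k_1}(n_1)$ and $K_2\in\cP_{k_2}(n_2)$ with
\[
P_{ij}\ge p_0+\delta\ \text{ on }K_1\times K_2,\qquad P_{ij}=p_0\ \text{ elsewhere}.
\]
The risk of a $\{0,1\}$-valued test $\Delta$, the minimax risk and the minimax separation rate are
\begin{gather*}
\cR(\Delta,\delta)=\PP_0(\Delta=1)+\sup_{P\in\Theta(\delta)}\PP_P(\Delta=0),\\
\cR^*(\delta)=\inf_\Delta\cR(\Delta,\delta),\qquad \delta^*=\inf\{\delta>0:\cR^*(\delta)\le\eta\}.
\end{gather*}
If $\delta>1-p_0$, the alternative is empty and the supremum is taken to be zero.

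\section{Main results}\label{sec:results}

For $i=1,2$ and $s>0$, put
\[
a_i=\frac{k_i^2}{n_i},\qquad L_i=\log\left(e\binom{n_i}{k_i}\right),\qquad \ell_i(s)=\log\left(1+\frac s{a_i}\right).
\]
Fix a cutoff $\bar C\in[1,\infty]$. No constant below depends on it. In this notation, the quantities of \cite{CK} are
\[
\psi_{12}=\frac{\ell_2(L_1)}{k_1},\qquad
\phi_{12}=\begin{cases}\ell_2(1)/a_1&\text{if }1/a_1\le\bar C,\\ \infty&\text{otherwise,}\end{cases}\qquad
\beta_{12}=\frac{\log(n_2/k_2)}{k_1}\,\one\{k_2\log(n_2/k_2)>a_1\},
\]
together with $\psi_{21},\phi_{21},\beta_{21}$, obtained by exchanging the indices.\footnote{We use the indicator from the appendix of \cite{CK}; the main text there prints a different one. The proofs of our theorems use only $0\le\beta_{12}\le L_2/(k_1k_2)$ and $0\le\beta_{21}\le L_1/(k_1k_2)$, so they cover both versions.} Set
\[
R=(\psi_{12}+\psi_{21})\wedge\phi_{12}\wedge\phi_{21},\qquad
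\tilde R=(\psi_{12}+\beta_{21})\wedge(\psi_{21}+\beta_{12})\wedge\phi_{12}\wedge\phi_{21}.
\]
The rate is given by $R$. We need $\tilde R$ only to state the density assumption.

\subsection{Lower bound}

\begin{theorem}\label{thm:lb}
If $0<\delta\le1-p_0$ and $\delta^2\le\frac{(1-\eta)^2}{120}\,p_0(1-p_0)R$, then $\cR^*(\delta)>\eta$.
\end{theorem}

This is Theorem 1 of \cite{CK}, where the condition $\delta\le1-p_0$ is implicit. It follows from the next inequality, which says that the overlap of two random blocks has an exponential tail at scale $1/R$.

\begin{proposition}\label{prop:tail}
For $i=1,2$, let $U_i=|K_i\cap K_i'|$, where $K_i$ and $K_i'$ are independent and uniform on $\cP_{k_i}(n_i)$. Then
\[
\PP(R\,U_1U_2>60s)\le2e^{-s}\qquad\text{for all }s\ge1.
\]
\end{proposition}

\subsection{Upper bound}

Let $t(M,x)=2\sqrt{Mp_0x}+4x$, and fix $B\ge4$ with $e^{2-B/2}+16/B^2<\eta$. We use two kinds of test.

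\begin{enumerate}
\item \emph{Total degree test.} Reject if $\sum_{i,j}A_{ij}>n_1n_2p_0+t(n_1n_2,\log(4/\eta))$.

\item \emph{Count test of order $m\in\{k_1,n_1\}$.} Put
\begin{equation}\label{eq:x}
s=\log\left(e\binom{n_1}m\right),\qquad x=\frac{Bs}{k_2}+\ell_2(s)+2\log B.
\end{equation}
For $J\in\cP_m(n_1)$, call column $j$ \emph{heavy} if $Y_{J,j}=\sum_{i\in J}A_{ij}$ exceeds $mp_0+t(m,x)$. Let $q$ be the probability of this event under $\PP_0$, and let $N_J$ be the number of heavy columns. Reject if
\[
\max_{J\in\cP_m(n_1)}N_J>n_2q+k_2/2.
\]
\end{enumerate}
Thus $s=L_1$ when $m=k_1$. When $m=n_1$, there is only one set $J$ and $s=1$.

Let $\Delta_{12}$ be the count test of order $n_1$ if $a_2<1$, and the total degree test if $a_2\ge1$. The density that it requires is
\[
\pi_{12}=\begin{cases}\ell_2(1)/n_1&\text{if }a_2<1,\\ 1/(n_1n_2)&\text{if }a_2\ge1.\end{cases}
\]
Define $\Delta_{21}$ and $\pi_{21}$ by transposition.

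To define the final test $\hat\Delta$, label the sides so that $L_1\le L_2$. If
\begin{equation}\label{eq:rule}
L_1\ge a_2\qquad\text{and}\qquad9\psi_{12}<\phi_{12}\wedge\phi_{21},
\end{equation}
use the count test of order $k_1$. Otherwise use whichever of $\Delta_{12}$ and $\Delta_{21}$ has the smaller $\phi$, breaking a tie in favor of the smaller $\pi$.

\begin{assumption}[Graph density]\label{as:dense}
For a fixed constant $C_\eta>0$, we have $p_0\le1/4$ and at least one of the following:
\begin{enumerate}
\item[(a)] $\tilde R=(\psi_{12}+\beta_{21})\wedge(\psi_{21}+\beta_{12})$ and $p_0\ge\frac{C_\eta}{k_1k_2}\log\big(e\binom{n_1}{k_1}\binom{n_2}{k_2}\big)$;
\item[(b)] $\tilde R=\phi_{12}$ and $p_0\ge C_\eta\pi_{12}$;
\item[(c)] $\tilde R=\phi_{21}$ and $p_0\ge C_\eta\pi_{21}$.
\end{enumerate}
\end{assumption}

This is Assumption 1 of \cite{CK}, with ties in $\tilde R$ read in the least restrictive way. The constant $C_\eta$ need not be large.

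\begin{theorem}\label{thm:ub}
There is a constant $C_\delta$ such that, under Assumption~\ref{as:dense}, $\cR(\hat\Delta,\delta)<\eta$ whenever $\delta^2\ge C_\delta\,p_0(1-p_0)R$.
\end{theorem}

\begin{corollary}\label{cor:rate}
Under Assumption~\ref{as:dense}, $(\delta^*)^2\asymp p_0(1-p_0)R$ for all $n_1,n_2,k_1,k_2$.
\end{corollary}

\section{Discussion}\label{sec:discussion}

\subsection{Discussion of the proposed tests}\label{sec:tests}

The tests of \cite{CK} adapt the truncated $\chi^2$ statistic of \cite{CCT}. With $Y\sim\mathrm{Bin}(m,p_0)$ and a parameter $\tau>0$, let
\begin{gather*}
z(y)=\frac{y-mp_0}{\sqrt{mp_0(1-p_0)}},\qquad
w(y)=2y\log\frac y{mp_0}+2(m-y)\log\frac{m-y}{m(1-p_0)},\\
\nu=\EE[w(Y)\mid z(Y)\ge\tau],\qquad g(y)=(w(y)-\nu)\one\{z(y)\ge\tau\}.
\end{gather*}
Their \emph{truncated degree test} ($m=n_1$) and \emph{max truncated degree test} ($m=k_1$) reject when $\max_J\sum_jg(Y_{J,j})>h$. Their final test $\Delta^*$ is chosen according to the term that attains $\tilde R$.

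Most of their upper bound proof estimates moments of $g$ under the two hypotheses. We replace $g$ by an indicator, so the only information needed about a column is its probability of being heavy. As in \cite{CK}, the scan runs over one side only.

Some change to $\Delta^*$ is unavoidable.

\begin{proposition}\label{prop:corner}
For any constants $C_\eta$ and $C_\delta$, there are parameters satisfying Assumption~\ref{as:dense} for which $\cR(\Delta^*,\delta)=1$ at $\delta^2=C_\delta\,p_0(1-p_0)R$, for every choice of $\tau>0$ and $h$.
\end{proposition}

The example has $L_1/a_2\to0$, whereas the analysis of the max truncated degree test in \cite{CK} needs this ratio to be bounded below. The Gaussian paper \cite{KC} uses an additional linear scan in this regime. Rule~\eqref{eq:rule} avoids the problem without an additional test.

\begin{proposition}\label{prop:trunc}
If $C_\eta$ is large enough in terms of $\eta$, then Theorem~\ref{thm:ub} remains true when each count test in $\hat\Delta$ is replaced by the truncated test of \cite{CK} with the same $m$ and suitable $\tau,h>0$.
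\end{proposition}

Neither proposition is used in the proofs of the main results.

\subsection{Comparison with existing results}

Both proofs of the lower bound estimate an exponential moment of $U_1U_2$. In \cite{CK}, one overlap is integrated out and the range of the other is cut into intervals that depend on the regime. Bounding the pieces and comparing the resulting rates takes fourteen lemmas.

We instead bound both overlaps at the same confidence level $e^{-s}$. At that level $U_i\le2s/\ell_i(s)$, so $U_1U_2\le4s/F(s)$, where
\begin{equation}\label{eq:F}
F(s)=\frac{\ell_1(s)\ell_2(s)}s.
\end{equation}
Since $\log F$ is concave in $\log s$, only the endpoints of the range of $s$ matter. The left endpoint corresponds to the terms $\phi$ and the right endpoint to the terms $\psi$. Indeed, $F(1)\le\phi_{12}\wedge\phi_{21}$, and Lemmas~\ref{lem:calc} and~\ref{lem:F} below give
\[
R\asymp\min_{1\le s\le L_1\wedge L_2}F(s)=F(1)\wedge F(L_1\wedge L_2).
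\]

The proof also gives the rate of \cite{KC}. There the entries are Gaussian with variance one, and their means are at least $\mu$ on the block and zero elsewhere. The second moment of the likelihood ratio is exactly $\EE e^{\mu^2U_1U_2}$, so Appendix~\ref{app:lb} applies. Lemma~\ref{lem:sum} holds with centering $0$ and $t(M,x)=\sqrt{2Mx}$, so Appendix~\ref{app:ub} applies with all density conditions deleted. The squared separation rate is therefore of order $R$. With $\bar C=\infty$, this is the rate in Theorem 1 of \cite{KC}.

\section{Conclusion, limitations, and open problems}\label{sec:conclusion}

The function \eqref{eq:F} accounts for every regime of the rate of Chhor and Knight, and two elementary statistics attain that rate. The following limitations of \cite{CK} remain.

\medskip\noindent\textbf{Sparse graphs.} Assumption~\ref{as:dense} makes the square-root term in $t(M,x)$ dominant. We do not determine the rate when the assumption fails.

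\medskip\noindent\textbf{Adaptivity and computation.} Our tests use $p_0$, $k_1$ and $k_2$, and the count test of order $k_1$ examines $\binom{n_1}{k_1}$ sets.

\appendix

\section{Proofs for the lower bound}\label{app:lb}

\subsection{Proof of Theorem~\ref{thm:lb}}

Choose $K_1$ and $K_2$ independently and uniformly, and set $P_{ij}=p_0+\delta$ on $K_1\times K_2$. Let $\Lambda$ be the likelihood ratio of this mixture with respect to $\PP_0$. Every test has risk at least
\[
1-\tfrac12\EE_0|\Lambda-1|\ge1-\tfrac12\sqrt{\EE_0\Lambda^2-1}.
\]
Under $\PP_0$, the likelihood ratio of one planted entry has mean $1$ and second moment $1+\mu^2$, where $\mu^2=\delta^2/(p_0(1-p_0))$. Two independent blocks share $U_1U_2$ entries, so
\[
\EE_0\Lambda^2=\EE(1+\mu^2)^{U_1U_2}\le\EE e^{\mu^2U_1U_2}.
\]
Put $Z=RU_1U_2/60$ and $\theta=(1-\eta)^2/2$. By hypothesis, $\mu^2U_1U_2\le\theta Z$. Proposition~\ref{prop:tail} gives $\PP(Z>s)\le e^{1-s}$ for $s\ge1$, and this bound is trivial for $s<1$. Hence
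\[
\EE_0\Lambda^2-1\le\int_0^\infty\theta e^{\theta s}e^{1-s}\,ds=\frac{e\theta}{1-\theta}<4(1-\eta)^2,
\]
and $\cR^*(\delta)>\eta$. \qed

\subsection{Lemmas for the lower bound}

\begin{lemma}\label{lem:calc}
Let $i,j\in\{1,2\}$, possibly equal.
\begin{enumerate}
\item[(i)] $\ell_i(L_i)\le2L_i/k_i$, and $\ell_i(s)\ge e^{-2}s/k_i$ for $0<s\le L_i$.
\item[(ii)] $\ell_j(L_i)\le k_i+\ell_i(1)+\ell_j(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $r=n_i/k_i$ and $u=L_i/k_i$, so that $\ell_i(L_i)=\log(1+ur)$. The bounds $r^{k_i}\le\binom{n_i}{k_i}\le(er)^{k_i}$ give $e^{u-2}\le r\le e^u$. Also $e^u\le1+ue^u\le e^{2u}$. Using concavity of the logarithm for the second inequality, we get
\[
e^{-2}u\le e^{-2}\log(1+ue^u)\le\log(1+ur)\le2u.
\]
This proves both claims at $s=L_i$. The lower bound extends to $s\le L_i$ because $\ell_i(s)/s$ is decreasing.

(ii) We have $1\le L_i\le1+n_i\le k_i^2(1+1/a_i)$. Therefore
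\[
\ell_j(L_i)\le\log L_i+\ell_j(1)\le2\log k_i+\ell_i(1)+\ell_j(1),
\]
and $2\log k_i\le k_i$.
\end{proof}

\begin{lemma}\label{lem:F}
Let $F(s)=\ell_1(s)\ell_2(s)/s$. If $\psi_{12}\ge\psi_{21}$, then $R\le15F(s)$ for $1\le s\le L_1$.
\end{lemma}

\begin{proof}
Since $s\ell_i'(s)=1-e^{-\ell_i(s)}$,
\[
\frac{d\log F}{d\log s}=\frac{1-e^{-\ell_1(s)}}{\ell_1(s)}+\frac{1-e^{-\ell_2(s)}}{\ell_2(s)}-1.
\]
This decreases in $s$, because $(1-e^{-u})/u$ decreases in $u$. So $\log F$ is concave in $\log s$, and it suffices to check the two endpoints. Note that $R\le2\psi_{12}$.

At $s=L_1$, Lemma~\ref{lem:calc}(i) gives $F(L_1)\ge e^{-2}\psi_{12}\ge R/15$.

At $s=1$, if $a_1\ge1$, then $F(1)\ge\ell_2(1)/(2a_1)=\phi_{12}/2\ge R/2$. The case $a_2\ge1$ is symmetric. Otherwise $\ell_1(1),\ell_2(1)\ge\log2$, and Lemma~\ref{lem:calc}(ii) gives
\[
R/2\le\psi_{12}\le1+\ell_1(1)+\ell_2(1)\le5\ell_1(1)\ell_2(1)=5F(1).\qedhere
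\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
By symmetry, assume $\psi_{12}\ge\psi_{21}$. For a fixed set $S$, we have $\PP(S\subseteq K_i)\le(k_i/n_i)^{|S|}$. Conditioning on $K_i'$, we get for $v\ge0$
\[
\EE(1+v)^{U_i}=\EE\sum_{S\subseteq K_i'}v^{|S|}\one\{S\subseteq K_i\}\le\left(1+\frac{vk_i}{n_i}\right)^{k_i}\le e^{a_iv}.
\]
Taking $v=s/a_i$ gives $\EE e^{\ell_i(s)U_i}\le e^s$. By Markov's inequality, with probability at least $1-2e^{-s}$,
\[
U_1\le2s/\ell_1(s)\qquad\text{and}\qquad U_2\le2s/\ell_2(s).
\]
Suppose this event holds. If $s\le L_1$, then $U_1U_2\le4s/F(s)\le60s/R$ by Lemma~\ref{lem:F}. If $s>L_1$, then $U_1\le k_1$ gives $U_1U_2\le2sk_1/\ell_2(L_1)=2s/\psi_{12}\le4s/R$.
\end{proof}

\section{Proofs for the upper bound}\label{app:ub}

\subsection{Analysis of the total degree test}

We use the Chernoff bounds \cite[Theorems 2.1 and 2.8]{JLR}: if $Y$ is a sum of independent Bernoulli variables and $u>0$, then
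\[
\PP(Y\ge\EE Y+u)\le e^{-u^2/(2\EE Y+u)},\qquad\PP(Y\le\EE Y-u)\le e^{-u^2/(2\EE Y)}.
\]

\begin{lemma}\label{lem:sum}
Let $Y$ be a sum of $M$ independent Bernoulli variables with $\EE Y=Mp_0+d$. Let $x>0$ and $t=t(M,x)$. The event $\{Y>Mp_0+t\}$ has probability at most $e^{-x}$ if $d=0$, and at least $1-e^{-x}$ if $d\ge2t$.
\end{lemma}

\begin{proof}
The definition of $t$ gives $t^2\ge x(2Mp_0+4t)$, which proves the first claim. If $d\ge2t$, the complement of the event requires $Y\le\EE Y-d/2$. This has probability at most $\exp(-d^2/(8Mp_0+8d))$. The bound decreases in $d$ and is at most $e^{-x}$ at $d=2t$.
\end{proof}

Take $M=n_1n_2$ and $x=\log(4/\eta)$. The total degree test then has risk at most $\eta/2$ when $k_1k_2\delta\ge2t(M,x)$. If $n_1n_2p_0\ge C_\eta/2$, then $t(M,x)\lesssim\sqrt{n_1n_2p_0}$. So, for a suitable constant $C$, the test has risk less than $\eta$ whenever
\begin{equation}\label{eq:total}
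n_1n_2p_0\ge C_\eta/2\qquad\text{and}\qquad\delta^2\ge\frac{Cp_0}{a_1a_2}.
\end{equation}

\subsection{Analysis of the count test}

\begin{lemma}\label{lem:count}
There is a constant $C$ such that the count test of order $m$ has risk less than $\eta$ whenever
\[
a_2\le s\le L_2,\qquad mp_0\ge C_\eta\ell_2(s)/2,\qquad\delta^2\ge Cp_0\,\frac{m\,\ell_2(s)}{k_1^2}.
\]
\end{lemma}

\begin{proof}
The first condition gives $\ell_2(s)\ge\log2$ and, by Lemma~\ref{lem:calc}(i), $s/k_2\le e^2\ell_2(s)$. Thus $x\lesssim\ell_2(s)\lesssim mp_0$, and $t(m,x)\lesssim\sqrt{mp_0\ell_2(s)}$. Hence $k_1\delta\ge2t(m,x)$ when $C$ is large.

Lemma~\ref{lem:sum} gives $q\le e^{-x}$. Put $\lambda=Bs/k_2$. By \eqref{eq:x}, $e^x=e^\lambda B^2(1+sn_2/k_2^2)$, and so
\begin{equation}\label{eq:three}
n_2\lambda^2e^{\lambda-x}\le s,\qquad e^{-x}\le B^{-2},\qquad n_2e^{-x}\le k_2^2/B^2.
\end{equation}

\emph{Type I error.} Under $\PP_0$, each $N_J$ has law $\mathrm{Bin}(n_2,q)$. Therefore
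\[
\log\EE_0e^{\lambda(N_J-n_2q)}\le n_2q(e^\lambda-1-\lambda)\le n_2q\lambda^2e^\lambda\le s.
\]
There are fewer than $e^s$ sets $J$. By Markov's inequality and a union bound, the test rejects with probability at most $e^{2s-Bs/2}\le e^{2-B/2}$.

\emph{Type II error.} Take $J\supseteq K_1$. Each column outside $K_2$ is heavy with probability $q$. Each column in $K_2$ is heavy with probability at least $1-e^{-x}$, by Lemma~\ref{lem:sum}. The columns are independent, so \eqref{eq:three} gives
\[
\EE_PN_J\ge n_2q+k_2(1-2e^{-x})\ge n_2q+\tfrac34k_2,\qquad\operatorname{Var}_PN_J\le n_2e^{-x}\le k_2^2/B^2.
\]
By Chebyshev's inequality, the test accepts with probability at most $16/B^2$. The choice of $B$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ub}}

Since $p_0\le1/4$, it suffices to treat $\delta^2\ge Cp_0R$ for a large constant $C$. Recall that $L_1\le L_2$. Lemma~\ref{lem:calc}(i) gives $\beta_{21}\le L_1/(k_1k_2)\le e^2\psi_{12}$, and hence
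\begin{equation}\label{eq:tilde}
\tilde R\le9\psi_{12}.
\end{equation}
By the same lemma, condition (a) of Assumption~\ref{as:dense} implies
\begin{equation}\label{eq:dens}
k_1p_0\ge C_\eta\ell_2(L_2)/2,\qquad k_2p_0\ge C_\eta\ell_1(L_1)/2,\qquad n_1n_2p_0\ge C_\eta.
\end{equation}

\medskip\noindent\underline{Case 1:} \eqref{eq:rule} holds. Then $\psi_{12}\le R$. By \eqref{eq:tilde}, $\tilde R<\phi_{12}\wedge\phi_{21}$, so condition (a) holds, and with it \eqref{eq:dens}. Lemma~\ref{lem:count} applies with $m=k_1$ and $s=L_1$, since its last condition reads $\delta^2\ge Cp_0\psi_{12}$.

\medskip\noindent\underline{Case 2:} \eqref{eq:rule} fails. We claim that $\phi_{12}\wedge\phi_{21}\le9\psi_{12}$. This is immediate if $L_1\ge a_2$. If $L_1<a_2$, then $a_2>1$, and Lemma~\ref{lem:calc}(i) gives
\[
\phi_{21}=\frac{\ell_1(1)}{a_2}\le\frac{2L_1}{k_1a_2}\le4\psi_{12}.
\]
It follows that $\phi_{12}\wedge\phi_{21}\le9R$.

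The rest of the argument is symmetric in the two sides, so suppose that $\Delta_{12}$ is selected. Then $\phi_{12}\le9R$. Also $p_0\ge C_\eta\pi_{12}/2$: this follows from \eqref{eq:dens} under (a), directly under (b), and from the tie-breaking rule under (c). If $a_2<1$, apply Lemma~\ref{lem:count} with $m=n_1$ and $s=1$, whose last condition reads $\delta^2\ge Cp_0\phi_{12}$. If $a_2\ge1$, apply \eqref{eq:total}, noting that $1/(a_1a_2)\le2\phi_{12}$. \qed

\section{Additional results}\label{app:extra}

\subsection{Proof of Corollary~\ref{cor:rate}}

The two theorems give
\[
\big(p_0(1-p_0)R\big)\wedge(1-p_0)^2\lesssim(\delta^*)^2\lesssim p_0(1-p_0)R.
\]
The term $(1-p_0)^2$ only reflects the requirement that the alternative be nonempty. To remove it, we check that Assumption~\ref{as:dense} forces $R\lesssim1$.

Under (a), with $L_1\le L_2$, we have $\psi_{12}\le\ell_2(L_2)/k_1$ and $\psi_{21}\le L_2\ell_1(L_1)/(L_1k_2)$. By Lemma~\ref{lem:calc}(i), both are at most $2L_2/(k_1k_2)\lesssim p_0$.

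Otherwise, put $y=\tilde R$. By \eqref{eq:tilde}, $R\le y\le9(\psi_{12}+\psi_{21})$. This statement is symmetric in the two sides, so we may drop the ordering of $L_1,L_2$ and assume (b), that is, $y=\ell_2(1)/a_1$. We use the inequality $\log(1+u)\le\sqrt u$.

If $a_2\ge1$, then $1/(2a_1a_2)\le y\le\phi_{21}\le1/(a_2\sqrt{a_1})$. Hence $a_1\ge1/4$ and $y\le4$.

If $a_2<1$, then $\log2\le\ell_2(1)\lesssim n_1$ by (b). Lemma~\ref{lem:calc} gives $L_2\le e^2k_2(k_2+2\ell_2(1))\lesssim k_2^2\ell_2(1)$. Using Lemma~\ref{lem:calc}(ii) once more,
\[
\psi_{12}\le1+\frac1{\sqrt{a_1}}+\sqrt{\frac{y\,\ell_2(1)}{n_1}}\lesssim1+\sqrt y,\qquad
\psi_{21}\le\frac1{k_2}\sqrt{\frac{L_2}{a_1}}\lesssim\sqrt y.
\]
Thus $y\lesssim1+\sqrt y$, and $y\lesssim1$. \qed

\subsection{Proofs of the propositions in Section~\ref{sec:tests}}

\begin{proof}[Proof of Proposition~\ref{prop:corner}]
Take $p_0=1/4$, $k_1=1$, $k_2=n_2=N$ and $n_1=\lceil\exp(N^{3/4})\rceil$, with $N$ large. Put $u=\log n_1$. Then $\beta_{21}=0$ under either version of the indicator, and $\phi_{12}\to\infty$. Since $u/N\to0$ and $u^2/N\to\infty$,
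\[
\psi_{12}=\log\left(1+\frac{1+u}N\right)<\frac uN<\frac{\log(1+n_1)}N=\psi_{21}=\phi_{21}.
\]
So only $\psi_{12}+\beta_{21}$ attains $\tilde R$, and $\Delta^*$ is the max truncated degree test with $m=1$. Condition (a) holds because $(1+u)/N\to0$. The alternative is nonempty because $R\to0$.

For $m=1$ and $\tau>0$, the truncation retains at most the value $y=1$, and in that case $\nu=w(1)$. The statistic is therefore identically zero, and the risk is $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trunc}]
It suffices to prove Lemma~\ref{lem:count} for the truncated test. For $Y\sim\mathrm{Bin}(m,p_0)$ with $p_0\le1/4$, and any integer $y\in[mp_0,m]$, we have
\begin{equation}\label{eq:tails}
1-\Phi(z(y))\le\PP(Y\ge y)\le e^{-w(y)/2},
\end{equation}
where $\Phi$ is the standard normal distribution function. These bounds are \cite[Theorem 2.1]{Slud} and \cite[Theorem 1]{Hoeffding}.

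Keep $x$ from \eqref{eq:x} and $\lambda=Bs/k_2$, with $B$ to be enlarged below. Let $D\ge12$ be an absolute constant, also chosen below. Since $x/\ell_2(s)$ is bounded in terms of $B$, taking $C_\eta$ and $C$ large ensures that
\[
mp_0\ge Dx\qquad\text{and}\qquad k_1\delta\ge2t(m,Dx).
\]
Let $y_0$ be the least integer exceeding $mp_0+t(m,3x)$. Then $y_0\le4mp_0\le m$, and $z(y_0)/\sqrt x$ is bounded by an absolute constant independent of $D$. Set $\tau=z(y_0-1/2)$ and $h=k_2x$. The truncation event is $H=\{Y\ge y_0\}$, whether it is defined by a strict or a weak inequality. Lemma~\ref{lem:sum} gives $\PP(H)\le e^{-3x}$.

Write $W=w(Y)$ and $G=g(Y)$. Since $w$ increases on $[mp_0,m]$, the upper bound in \eqref{eq:tails} gives $\EE[e^{\theta W}\one_H]\le(1-2\theta)^{-1}$ for $0\le\theta<1/2$. By Jensen's inequality, $e^{\nu/4}\le2/\PP(H)$. The lower bound in \eqref{eq:tails} then yields $\nu\le c_1x$. By Cauchy--Schwarz, with $G_+=\max(G,0)$,
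\begin{equation}\label{eq:G}
\EE[G^2e^{G_+/8}]\le\EE[(W^2+\nu^2)e^{W/8}\one_H]\le c_2(1+\nu^2)\sqrt{\PP(H)}\le c_3e^{-x}.
\end{equation}
Here $c_1,c_2,c_3$ are absolute constants, independent of $B$ and $D$. Fix $D=2c_1+12$.

\emph{Type I error.} Let $\theta=\lambda/(8x)\le1/8$. Use $\EE G=0$ and $e^u\le1+u+u^2e^{u_+}$. With \eqref{eq:G} and \eqref{eq:three}, this gives $n_2\log\EE e^{\theta G}\le c_3s$. As $\theta h=Bs/8$, the error is at most $\exp((1+c_3-B/8)s)$.

\emph{Type II error.} Take $J\supseteq K_1$. The columns outside $K_2$ contribute a centered sum of variance at most $c_3k_2^2/B^2$. This sum is at least $-h$, except with probability $c_3/B^2$.

By Lemma~\ref{lem:sum} and Markov's inequality, at least half of the columns in $K_2$ satisfy $Y_{J,j}>mp_0+t(m,Dx)$, except with probability $2/B^2$. For $y\ge mp_0$, we have $w(y)\ge(y-mp_0)^2/y$, because $w$ and $w'$ vanish at $mp_0$ and $w''(u)\ge2/u$. Each such column therefore has $g(Y_{J,j})\ge Dx-\nu$. Since $g\ge-\nu$ everywhere, the columns in $K_2$ contribute at least $k_2(Dx/2-c_1x)=6h$. The statistic thus exceeds $h$, except with probability $(c_3+2)/B^2$.

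For $B$ large in terms of $\eta$, the two errors sum to less than $\eta$.
\end{proof}

\end{document}
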